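\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\rk}{\operatorname{rk}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\title{Stanley's $h$-vector conjecture for matroids of large cogirth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley conjectured in 1977 that matroid $h$-vectors are pure $O$-sequences. We prove this for every large matroid on $n$ elements whose cocircuits all have at least $n^{6/7}\log n$ elements, with no assumption on rank, representability or structure. This covers all sufficiently connected matroids, the long codes in any asymptotically good family of linear codes, and almost all matrices of a given rate over a finite field. The proof gives a numerical criterion involving only two entries of the $h$-vector.
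\end{abstract}

\maketitle

\section{Introduction}

The independent sets of a matroid form a shellable complex, so its $h$-vector counts the monomials of some order ideal by degree. Stanley asked for more.

\begin{conjecture}[\cite{Stanley}]\label{con}
Every matroid $h$-vector is a pure $O$-sequence.
\end{conjecture}

The conjecture was proved for cographic matroids by Merino \cite{Merino}, for lattice path matroids by Schweig \cite{Schweig}, for cotransversal matroids by Oh \cite{Oh13}, and for positroids by He, Lai and Oh \cite{HLO}. It is also known for paving matroids \cite{MNRV}, internally perfect matroids \cite{Dall}, matroids of rank at most four or corank two \cite{HSZ,DKK,KS}, and matroids whose last nonzero $h$-number is at most five \cite{CKV}. Recently Oh \cite{Oh26} relaxed the cycle systems of Corry, Dochtermann, McClain, Perkinson and Yi, and obtained a common proof for several of these cases and for some families of graphs. Each of these results needs either a small parameter or a special structure.

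Here we assume only that there is no small cocircuit.

\begin{theorem}\label{thm:cogirth}
Let $M$ be a matroid on $n$ elements.
\begin{enumerate}
\item If $n$ is sufficiently large and every cocircuit has at least $n^{6/7}\log n$ elements, then Conjecture~\ref{con} holds for $M$.
\item If $M$ has at least $2^{\varepsilon n}$ bases and $n\ge n_0(\varepsilon)$, it is enough that every cocircuit has at least $n^{3/4}\log n$ elements.
\end{enumerate}
\end{theorem}

A $k$-connected matroid on at least $2k-2$ elements has no cocircuit smaller than $k$. So the conjecture holds for all large $\lceil n^{6/7}\log n\rceil$-connected matroids. We deduce Theorem~\ref{thm:cogirth} from the following criterion.

\begin{theorem}\label{thm:criterion}
Let $(h_0,\dots,h_r)$ be the $h$-vector of a matroid of rank $r$ on at most $n$ elements. Suppose that positive integers $s\le n/2$ and $K$ satisfy
\[
\binom ns^4\le h_r,\qquad h_{r-K}\le \frac{h_r}2,\qquad K^2\log n\le 10^{-6}\,\frac{s^3}{n^2}.
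\]
Then $(h_0,\dots,h_r)$ is a pure $O$-sequence.
\end{theorem}

We do not give a bijection between bases and monomials. Like H\`a, Stokes and Zanello \cite{HSZ}, we work with the sequence itself. The low degrees are realized by the standard construction for differentiable sequences \cite{BMMNZ}. In the last $K$ degrees, where the $h$-vector may rise far above $h_r$ and come back down, we cover lexicographic segments by random monomials and patch what is missed, as in the covering arguments of \cite{ES}. The lengths of the segments are then adjusted to make every count exact.

The full conjecture remains open. In particular, Theorem~\ref{thm:cogirth} says nothing about sparse graphs or about matroids with nontrivial series classes.

\section{Preliminary}

Logarithms are natural unless a base is shown. We write $M\setminus e$ and $M/e$ for deletion and contraction, $T_M$ for the Tutte polynomial and $\beta(M)$ for Crapo's beta invariant. The \newword{cogirth} of $M$ is the least size of a cocircuit.

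\subsection{Activity and the $h$-vector}
Let $M$ have rank $r$. Its \newword{$h$-vector} is given by
\[
h_M(t)=\sum_j h_jt^j=\sum_{I\text{ independent}}t^{|I|}(1-t)^{r-|I|}=t^rT_M(1/t,1).
\]
We set $h_j=0$ outside $[0,r]$ and $g_j=h_j-h_{j-1}$. Given an order on the ground set, an element of a basis is \newword{active} if it is the smallest element of its fundamental cocircuit. For every order, $h_{r-k}$ is the number of bases with $k$ active elements \cite{Bjorner}. Removing loops and coloops does not change $h_M$, and $h_r>0$ exactly when there is no coloop. If $e$ is neither a loop nor a coloop, then
\begin{equation}\label{eq:dc}
h_M=h_{M\setminus e}+t\,h_{M/e}.
\end{equation}
If $M$ has no loops, the definition gives $\sum_e h_{M/e}=rh_M+(1-t)\frac{d}{dt}h_M$, and hence
\begin{equation}\label{eq:sum}
\sum_e g_j(M/e)=(j+1)g_{j+1}+(r-j+1)g_j.
\end{equation}
Every matroid $h$-vector is log-concave with no internal zeros \cite{ADH,BST}. In particular, if $g_j>0$ then $g_i>0$ for $0\le i\le j$.

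\begin{lemma}[Chari \cite{Chari}]\label{lem:chari}
If $M$ has no coloops, then $T_M(x,1)=\sum_k h_{r-k}x^k$ is a sum of $h_r$ polynomials, each a product of factors $1+x+\dots+x^{m-1}$ with $m\ge2$. Empty products are allowed.
\end{lemma}

\subsection{Tautological classes}
The following is used only in Lemma~\ref{lem:hodge}. Let $N$ be a loopless matroid of rank $r+1$ on a set $E$ with an element $0$. The permutohedral variety $X_E$ has a boundary divisor $x_F\cong X_F\times X_{E\setminus F}$ for each $\emptyset\ne F\subsetneq E$. The nef class $\alpha=\sum_{F\ni0}x_F$ restricts on $x_F$ to the class $\alpha$ of the second factor. In the notation of Berget, Eur, Spink and Tseng \cite{BEST}, let $Z_k(N)=c_k(\mathcal S_N^\vee)\,c_{|E|-r-1}(\mathcal Q_N)$. This class has dimension $r-k$.

\begin{theorem}[{\cite[Theorems A, C and 9.13]{BEST}}, \cite{LRS}]\label{thm:best}
\leavevmode
\begin{enumerate}
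\item $\sum_k x^{r-k}\int\alpha^{r-k}Z_k(N)=T_N(x,0)/x$.
\item As a Minkowski weight, $Z_k(N)$ has value $\prod_i\beta(N|F_{i+1}/F_i)$ on a chain of flats $\emptyset=F_0\subsetneq\dots\subsetneq F_{r-k+1}=E$, and value $0$ on other chains.
\item For a nef divisor class $\eta$, the polynomial $\sum_{a+b+k=r}x^ay^bz^k\int\alpha^a\eta^bZ_k(N)$ is denormalized Lorentzian.
\end{enumerate}
\end{theorem}

From (3) we need the following consequence of the definition. For a monomial $m$ of degree $r-2$, the $3\times3$ matrix of the coefficients of $m\cdot uv$, with $u,v\in\{x,y,z\}$, has at most one positive eigenvalue.

\subsection{Order ideals and pure $O$-sequences}
An \newword{order ideal} is a finite set of monomials closed under taking divisors. It is \newword{pure} if its maximal members have a common degree. The numbers of its members in each degree then form a \newword{pure $O$-sequence}.

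We write a monomial as a weakly decreasing \newword{word}, so $x_1^2x_3$ is $311$. Words of the same length are ordered lexicographically. The \newword{parent} of a word is obtained by deleting its last letter, and this defines children, ancestors and descendants. A word is \newword{reduced} if it has no letter $1$. Subtracting $1$ from each letter identifies the reduced words with all words. We will often use these facts.
\begin{itemize}
\item[(W1)] A divisor of a word $w$ is at most the ancestor of $w$ of the same length.
\item[(W2)] The children of an initial segment form an initial segment, and so do its parents. The number of its parents equals the number of its words ending in $1$.
\item[(W3)] At most $j$ consecutive words of length $j$ fail to be reduced. Indeed, if $w$ is reduced and $l\ge1$, then $w1^l$ is followed by $w21^{l-1}$.
\end{itemize}

Let $\varphi_j(y)$ be the number of children of the first $y$ words of length $j\ge1$. Every word has a child, so $\varphi_j(y)-y$ is nondecreasing. Macaulay's theorem \cite{Macaulay} says that a set of monomials of degree $j+1$ with at most $y$ divisors of degree $j$ has at most $\varphi_j(y)$ members. For example, the first two words of length two are $11,21$. Their children are $111,211$, so $\varphi_2(2)=2$.

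A \newword{cone} of type $(m,a)$ consists of all words formed by a fixed prefix, with letters at least $m$, followed by $a$ letters that are at most $m$. Its size is
\[
N(m,a)=\binom{m+a-1}{a}.
\]
The words preceding $e_1\cdots e_j$ split into consecutive, possibly empty, cones $C_1,\dots,C_j$, where $C_t$ has prefix $e_1\cdots e_{t-1}$ and type $(e_t-1,\,j-t+1)$. These are the \newword{Macaulay cones} of that initial segment. Their sizes are nonincreasing.

\section{The main result}

We begin with the increasing part of the $h$-vector, for which we need to compare a matroid with its contractions.

\begin{lemma}\label{lem:hodge}
Let $M$ have no loops or coloops, and suppose $0\le g_j<g_{j+1}$ with $j\ge1$. Then $g_j(M/e)\ge0$ and $g_{j-1}(M/e)\ge0$ for every element $e$.
\end{lemma}

\begin{proof}
Let $N$ be the free coextension of $M$ by an element $0$. For $A\not\ni0$ we have
\[
\rk_N(A)=\min(\rk_M(A)+1,|A|),\qquad \rk_N(A\cup0)=\rk_M(A)+1.
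\]
Brylawski's identity $T_N(x,0)=xT_M(x,1)$ \cite{Brylawski} and Theorem~\ref{thm:best}(1) give $\int\alpha^{r-k}Z_k(N)=h_k$.

Let $\eta$ be the sum of the $x_F$ with $e\in F$ and $0\notin F$. It is the pullback of a point under the toric map to $\mathbb P^1$ given by the ratio of the coordinates $e$ and $0$. So $\eta$ is nef and $\eta^2=0$. By Theorem~\ref{thm:best}(2), the restriction of $Z_k(N)$ to $x_F$ is $\sum_{a+b=k}Z_a(N|F)\times Z_b(N/F)$ if $F$ is a flat, and zero otherwise. After multiplying by $\alpha^{r-1-k}$, only a term whose first factor has dimension zero can survive. That factor has degree $\beta(N|F)$.

A flat of $N$ avoiding $0$ is independent, so $\beta(N|F)=0$ unless $F=\{e\}$. The set $\{e\}$ is a flat with $\beta=1$, and $N/e$ is the free coextension of $M/e$. Hence $\int\eta\,\alpha^{r-1-k}Z_k(N)=c_k$, where $c_k=h_k(M/e)$. By Theorem~\ref{thm:best}(3), the matrix
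\[
\begin{pmatrix}h_{j-1}&h_j&c_{j-1}\\ h_j&h_{j+1}&c_j\\ c_{j-1}&c_j&0\end{pmatrix}
\]
has at most one positive eigenvalue. Its trace is positive, so its determinant is nonnegative. With $\delta=c_{j-1}-c_j$, this reads
\[
(g_{j+1}-g_j)c_j^2+2g_{j+1}c_j\delta+h_{j+1}\delta^2\le0.
\]
Therefore $\delta\le0$, that is, $g_j(M/e)\ge0$. Since $M/e$ has no coloops and $j\le r-1$, we have $c_j>0$, and log-concavity gives $g_{j-1}(M/e)\ge0$.
\end{proof}

The next property was proposed in \cite{HSZ} as a step towards Conjecture~\ref{con}. We need it as a tool, so we include a proof.

\begin{proposition}\label{prop:diff}
For every matroid and every $j\ge1$ with $g_j\ge0$, we have $g_{j+1}\le\varphi_j(g_j)$.
\end{proposition}

\begin{proof}
We first note a consequence. If the statement holds for a matroid of corank $d$, then
\begin{equation}\label{eq:lin}
(j+1)g_{j+1}\le(j+d-1)g_j\qquad\text{whenever } j\ge1\text{ and } g_j\ge0.
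\end{equation}
This is clear if $g_{j+1}\le0$. Otherwise $g_0,\dots,g_{j+1}$ are positive and count an order ideal in $g_1\le d-1$ variables. Sum the exponent of $x_i$ in $wx_i$ over all pairs $(w,i)$ such that $wx_i$ is a member of degree $j+1$. The total is $(j+1)g_{j+1}$, and each $w$ contributes at most $j+d-1$.

Now we use induction on the number $n$ of elements. We may assume that $M$ has no loops or coloops and that $g_{j+1}>g_j$. Then $j<r$ and $d=n-r\ge2$. The case $j=1$ is the inequality $h_2\le\binom{h_1+1}2$, so let $j\ge2$. Put
\[
u_e=g_j(M\setminus e),\quad u'_e=g_{j+1}(M\setminus e),\quad v_e=g_{j-1}(M/e),\quad v'_e=g_j(M/e).
\]
By \eqref{eq:dc}, $g_j=u_e+v_e$ and $g_{j+1}=u'_e+v'_e$. By Lemma~\ref{lem:hodge}, $v_e,v'_e\ge0$.

We claim that $v'_e\le g_j$ for some $e$. From \eqref{eq:sum} we get
\[
\sum_e(v'_e-g_j)=(j+1)g_{j+1}-(j+d-1)g_j,\qquad \sum_eu'_e=(n-j-1)g_{j+1}-(r-j+1)g_j>0.
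\]
Pick $f$ with $u'_f>0$, so that $u_f>0$. Applied to the two minors, \eqref{eq:lin} gives $(j+1)u'_f\le(j+d-2)u_f$ and $jv'_f\le(j+d-2)v_f$. Adding these yields $\sum_e(v'_e-g_j)\le v'_f-g_j$. So some $e\ne f$ has $v'_e\le g_j$.

Fix this $e$ and drop the subscripts. Since $g_{j+1}>g_j\ge v'$, we have $u'>0$ and hence $u>0$. By induction, $u'\le\varphi_j(u)$ and $v'\le\varphi_{j-1}(v)$. Let $L$ consist of the first $g_j$ words of length $j$.

If $L$ has at least $u$ reduced words, it has $g_j$ children ending in $1$ and at least $\varphi_j(u)$ reduced children. Then $\varphi_j(g_j)\ge v'+u'$, as required.

Otherwise let $V\subseteq L$ consist of the first $v'$ words. Take the words $w1$ with $w\in V$, together with the first $u'$ reduced words of length $j+1$. These are $g_{j+1}$ words. Each reduced divisor of length $j$ is among the first $u$ reduced words. Each other divisor of length $j$ is a parent of $V$ followed by $1$, and there are at most $v$ of those. Macaulay's theorem gives $g_{j+1}\le\varphi_j(u+v)$.
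\end{proof}

Let $p$ be the largest index with $g_p>0$. By Proposition~\ref{prop:diff}, taking the first $g_i$ reduced words of each length $i\le p$ gives an order ideal, which we call $S$. As in \cite{BMMNZ}, we obtain:

\begin{corollary}\label{cor:mono}
If $0<h_r$ and $h_{r-1}\le h_r$, then the $h$-vector is a pure $O$-sequence.
\end{corollary}

\begin{proof}
The $h$-vector is nondecreasing by log-concavity. Take all words $w1^l$ of length at most $r$ with $w\in S$.
\end{proof}

For example, the graph $K_4$ has $h$-vector $(1,3,6,6)$. Here $S=\{\emptyset,2,3,22,32,33\}$, and the maximal words are $111,211,311,221,321,331$.

Large cogirth does not make the $h$-vector monotone. The direct sum of $m$ copies of $U_{k,2k}$ has cogirth $k+1$, and only a fraction $2^{-m}$ of its bases is counted by $h_r$. In such a case many monomials of the same degree must share one maximal monomial. We now arrange this sharing.

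\medskip
Until the end of the proof of Theorem~\ref{thm:criterion}, we assume its hypotheses and put
\[
B=\binom ns,\qquad \tau=\frac ns\ge2,\qquad d=h_1\le n-r,\qquad j_0=r-K.
\]
The last hypothesis becomes
\begin{equation}\label{eq:small}
\tau^2K^2\log n\le10^{-6}s.
\end{equation}
Since $2^s\le B<\binom nr$, it follows that $n>10^6$, $K<s<r$, $64\tau K\le n$ and $n^{100K^2}\le B$.

\begin{lemma}\label{lem:ratio}
For $1\le k\le K$ we have $h_{r-k}\le(16K/k)\,h_{r-k+1}$.
\end{lemma}

\begin{proof}
Consider a product with $m$ factors in Lemma~\ref{lem:chari}. Its coefficient of $x^k$ is at most $\binom{m+k}k$, and its coefficient of $x^K$ is at least $\binom mK$. If $m\ge4K$, then $\binom{m+k}k\le2^k\binom mk\le2^k\binom mK$. Summing over all products,
\[
h_{r-k}\le\binom{5K}kh_r+2^kh_{r-K}\le(16K/k)^kh_r.
\]
By log-concavity, $h_{r-k}/h_{r-k+1}\le(h_{r-k}/h_r)^{1/k}$.
\end{proof}

Call a word \newword{high} if more than $j_0$ of its letters differ from $1$, and \newword{low} otherwise. For $j>j_0$, let $H_j(y)$ be the set of the first $y$ high words of length $j$. The high words of length $j_0+1$ are the reduced ones, and the longer high words are their descendants. So (W2) also holds for high words, between any two consecutive lengths greater than $j_0$.

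Consider words of length at most $r$ with letters at most $d$. A cone of type $(m,a)$ among them has $m+a\le n$. Therefore
\begin{equation}\label{eq:big}
N(m,a)>B\quad\Longrightarrow\quad a>s\ \text{ and }\ m-1>s.
\end{equation}

\begin{lemma}\label{lem:growth}
Let $I$ be a set of consecutive high words of length $j\le r$, with letters at most $d$.
\begin{enumerate}
\item $I$ has at most $2\tau\max(|I|,B^2)$ children.
\item If $I$ is an initial segment of high words and $|I|\ge B^2$, it has at least $|I|/(2\tau)$ reduced words.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $I'$ be an interval in the order on all words of length $j$, with letters at most $d$. It splits into at most $2jd\le n^2$ cones, each consisting of the descendants of one word. By \eqref{eq:big}, a cone with more than $B$ words has on average $(m+a)/(a+1)\le\tau$ children per word. Any other cone has at most $nB$ children. So $I'$ has at most $\tau|I'|+n^3B$ children.

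Apply this to the reduced words of $I$, which are consecutive among reduced words, to bound the number of reduced children. Adding the children that end in $1$ gives at most $(\tau+1)|I|+n^3B$ in all.

(2) The initial segment of all words that ends at the last word of $I$ has the same reduced words as $I$. Its Macaulay cones of size at most $B$ contain at most $nB\le|I|/2$ words. In each other cone, the proportion of reduced words is $(m-1)/(m+a-1)\ge1/\tau$.
\end{proof}

Our order ideal will have $h_{j_0}$ low words in each degree from $j_0$ to $r$. So for $j_0<j\le r$ we need exactly
\[
y_j=h_j-h_{j_0}
\]
high words of length $j$. Note that $p>j_0$, that all $y_j$ are positive, and that $y_j\ge h_j/2\ge h_r/2$ for $j\ge p$.

For $j_0<j<r$, let $z_j$ be the number of parents of $H_{j+1}(y_{j+1})$, and let $z_r=0$. The \newword{slack} in degree $j$ is $\sigma_j=y_j-z_j$, and we set $\sigma_{j_0}=0$. It counts the words that would be maximal if we used only initial segments. It also counts the words that we can afford to place outside an initial segment. The next lemma says that slack cannot disappear quickly.

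\begin{lemma}\label{lem:slack}
Let $j_0<j\le r$ and $\theta_j=64\tau K/(r-j+1)\le n$.
\begin{enumerate}
\item $\sigma_j\ge0$, and the words of $H_j(y_j)$ have letters at most $d$.
\item If $j\ge p$, then $\sigma_j\ge y_j/(2\tau)$.
\item If $\sigma_{j-1}\ge B^3$, then $\sigma_{j-1}\le\theta_j\sigma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (W2), the number of reduced words in $H_j(y_j)$ is $G_j=g_j+\sigma_{j-1}$. Hence $H_j(y_j)$ has $y_j+\varphi_j(G_j)$ children. For $j<r$, this exceeds $y_{j+1}$ by
\[
\omega_j=\varphi_j(G_j)-g_{j+1}.
\]
If $j\ge p$, then $\omega_j\ge0$ because $g_{j+1}\le0$. If $j<p$ and $\sigma_{j-1}\ge0$, then Proposition~\ref{prop:diff} gives
\begin{equation}\label{eq:omega}
\omega_j\ge\varphi_j(G_j)-\varphi_j(g_j)\ge\sigma_{j-1}.
\end{equation}
Since $\omega_j\ge0$ implies $\sigma_j\ge0$, induction shows that all slacks are nonnegative. So every $H_j(y_j)$ descends from $H_{j_0+1}(y_{j_0+1})\subseteq S$, whose letters are at most $d$. This proves (1).

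Part (2) is clear for $j=r$. For $p\le j<r$, Lemma~\ref{lem:growth}(2) gives
\[
\sigma_j=G_{j+1}-g_{j+1}\ge\frac{y_{j+1}}{2\tau}+(y_j-y_{j+1})\ge\frac{y_j}{2\tau}.
\]

For (3) with $j\ge p$, combine $\sigma_{j-1}\le h_{j-1}$, Lemma~\ref{lem:ratio} and $h_j\le2y_j\le4\tau\sigma_j$. Now let $j<p$. The $\omega_j$ surplus children have their parents among the last $\sigma_j+1$ words of $H_j(y_j)$. By \eqref{eq:omega} and Lemma~\ref{lem:growth}(1), $\sigma_{j-1}\le2\tau\max(\sigma_j+1,B^2)$. As $\sigma_{j-1}\ge B^3>2\tau B^2$, this gives $\sigma_{j-1}\le4\tau\sigma_j\le\theta_j\sigma_j$.
\end{proof}

Let $j_1$ be the least $j>j_0$ such that
\[
\sigma_j\ge B^3n^{10K(j-j_0)}.
\]
It exists and $j_1\le p$, because $\sigma_p\ge B^4/(4\tau)$. Repeated use of Lemma~\ref{lem:slack}(3) shows that
\begin{equation}\label{eq:persist}
\sigma_i\ge B^3\quad\text{and}\quad \sigma_i\ge n^{-K}\sigma_j\qquad\text{for } j_1\le j\le i\le r.
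\end{equation}

We now come to the covering step. It extends the words of degree $j$ that would be maximal, and it uses only a small part of the slack in higher degrees.

\begin{proposition}\label{prop:cover}
Let $j_1\le j<r$ and $Y=H_j(y)$ with $y\le y_j$. There is a set $W$ of descendants of $Y$, all of length $r$, with these properties.
\begin{enumerate}
\item Every word of $Y$ divides a word of $W$ or has a child in $H_{j+1}(z_{j+1})$.
\item For $j<i\le r$, at most $4^{j-i}\sigma_i$ high words of length $i$ outside $H_i(z_i)$ divide a word of $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $k=r-j$, $\Lambda=\sigma_j+\sigma_{j+1}$ and $\xi=6K\log n$. Let $J$ be the set of words of $Y$ with no child in $H_{j+1}(z_{j+1})$. It is a final segment of $Y$ with $|J|\le\Lambda$, and we may assume it is nonempty. By \eqref{eq:persist}, $B^3\le\Lambda\le n^{2K}\sigma_i$ for all $i>j$.

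\emph{The cones.} Consider the initial segment of all words that ends at the last word of $J$. Let $C_1,\dots,C_j$ be its Macaulay cones, with types $(m_t,a_t)$, and let $C_q$ be the first one that meets $J$. Call $C_t$ \emph{large} if $t\ge q$ and $|C_t|\ge n^{-6K}\Lambda$. By \eqref{eq:big}, a large cone has $m_t,a_t>s$.

By (W3), at most $n\Lambda$ words lie between the first and last words of $J$, so $|C_{q+1}|\le n\Lambda$ if $q<j$. Suppose $C_t$ is large with $t>q$. Then $C_{q+1}$ is large too. For $a=a_{q+1}$ and $m\le m_{q+1}$ we have $N(m-1,a)/N(m,a)\le1-1/\tau$. Hence
\[
n^{-7K}\le|C_t|/|C_{q+1}|\le(1-1/\tau)^{m_{q+1}-m_t},
\]
so $m_{q+1}-m_t\le7\tau K\log n$. With \eqref{eq:small}, this gives
\begin{equation}\label{eq:compare}
\frac{N(m_{q+1}+1,k)}{N(m_t,k)}\le\Bigl(1+\frac{8\tau K\log n}s\Bigr)^K\le2.
\end{equation}

\emph{The random choice.} For each large $C_t$, select each descendant of length $r$ of a high word of $C_t$ independently, with probability $\min(1,\xi/N(m_t,k))$. Then, for each $w\in J$ that divides no selected word, add the \emph{patch} $w1^k$. Let $W$ consist of the selected words and the patches. These are descendants of $Y$, and (1) holds.

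Let $w\in J$ lie in a large $C_t$. Multiplying $w$ by any monomial of degree $k$ in the letters up to $m_t$ gives a candidate for selection. So $w$ needs a patch with probability at most $e^{-\xi}=n^{-6K}$. At most $n^{1-6K}\Lambda$ words of $J$ lie in the other cones. A patch has at most $n^K$ divisors of length $i>j$. The expected number of divisors of patches in degree $i$ is therefore at most
\begin{equation}\label{eq:patch}
(n+1)n^{-5K}\Lambda\le n^{-K}\sigma_i\le32^{j-i}\sigma_i.
\end{equation}

\emph{Divisors of selected words.} Fix a word $w$ of length $i>j$. A cone of words of length $r$ with prefix $P$ and type $(m,a)$ contains at most $N(m,r-i)$ multiples of $w$. Indeed, each of them is $\operatorname{lcm}(w,P)$ times a monomial in the letters up to $m$. The candidates from $C_q$ lie in one such cone with $m=m_q$. The candidates from all later $C_t$ together lie in one such cone with $m=m_{q+1}+1$. For $m>s$ we have $N(m,l-1)/N(m,l)\le l/s$. By \eqref{eq:compare}, the probability that $w$ divides a selected word is at most
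\begin{equation}\label{eq:prob}
3\xi\prod_{l=j+1}^i\frac{r-l+1}s.
\end{equation}

For $i\ge j$, let $R_i$ be the set of descendants of $H_j(y_j)$ of length $i$ that lie outside $H_i(z_i)$. By (W1), it contains every word counted in (2). It consists of consecutive high words, and $|R_i|\ge\sigma_i$, with equality for $i=j$. A word of $R_i$ outside $H_i(y_i)$ has its parent in $R_{i-1}$ or at the end of $H_{i-1}(z_{i-1})$. So Lemma~\ref{lem:growth}(1) gives $|R_i|\le\sigma_i+4\tau|R_{i-1}|$. By Lemma~\ref{lem:slack}(3) and induction,
\[
|R_i|\le\sigma_i\prod_{l=j+1}^i5\tau\theta_l.
\]
Multiply this by \eqref{eq:prob}. The factors $r-l+1$ cancel, and the expected number of words of $R_i$ dividing a selected word is at most
\[
3\xi\Bigl(\frac{320\tau^2K}s\Bigr)^{i-j}\sigma_i\le\Bigl(\frac{5760\,\tau^2K^2\log n}s\Bigr)^{i-j}\sigma_i\le32^{j-i}\sigma_i.
\]

Together with \eqref{eq:patch}, the count in (2) has expectation at most $16^{j-i}\sigma_i$. By Markov's inequality, (2) fails for some $i$ with probability at most $\sum_{i>j}4^{j-i}\le1/3$.
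\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\Gamma_0$ consist of the words $w1^l$ with $w\in S$ that have length at most $j_1$, or are low and have length at most $r$. This is an order ideal. Since $j_1\le p$, it has $h_j$ words of each length $j\le j_1$. It has $h_{j_0}$ words of each length $j$ with $j_1<j\le r$.

Let $w^*$ be the last word of length $j_1$ in $S$, and let $Y_{j_1}$ be the set of high words of length $j_1$ up to $w^*$. A reduced word that is at most the ancestor of $w^*$ of the same length lies in $S$. So (W1) gives:
\begin{itemize}
\item[($*$)] If $v$ divides a word of $Y_{j_1}$ or a descendant of one of length at most $r$, and $v$ is low or has length at most $j_1$, then $v\in\Gamma_0$.
\end{itemize}
In particular $Y_{j_1}\subseteq\Gamma_0$. Call the other high words of length $j_1$ in $\Gamma_0$ \emph{strays}.

The segment $Y_{j_1}$ has $g_{j_1}$ reduced words, and $H_{j_1}(y_{j_1})$ has $\sigma_{j_1-1}$ more. By (W3) and the minimality of $j_1$, the number of strays is
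\[
y_{j_1}-|Y_{j_1}|\le n(\sigma_{j_1-1}+1)\le n^{-8K}\sigma_{j_1}.
\]
Thus $z_{j_1}\le|Y_{j_1}|\le y_{j_1}$. Let $W^*$ consist of the words $w1^{r-j_1}$ with $w$ a stray. Their low divisors and their divisors of length at most $j_1$ lie in $\Gamma_0$. By \eqref{eq:persist}, they have at most $\sigma_i/2$ divisors of each length $i>j_1$.

For $i=j_1+1,\dots,r$ in turn, we choose a set $W_{i-1}$ and a segment $Y_i=H_i(y)$ with $z_i\le y\le y_i$. First let $W_{i-1}$ be given by Proposition~\ref{prop:cover} for $Y_{i-1}$. Let $D_i$ be the set of high words of length $i$ that divide a word of $W^*\cup W_{j_1}\cup\dots\cup W_{i-1}$. Then
\[
|D_i\setminus H_i(z_i)|\le\frac{\sigma_i}2+\sum_{j<i}4^{j-i}\sigma_i\le\sigma_i.
\]
So the size of $D_i\cup H_i(y)$ is at most $y_i$ when $y=z_i$. It is at least $y_i$ when $y=y_i$, and it grows by at most one each time $y$ grows by one. We can therefore choose $Y_i$ with $|D_i\cup Y_i|=y_i$.

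Let $\Gamma$ be the order ideal generated by $\Gamma_0$, $W^*$ and all the sets $W_j$ and $Y_j$. The parents of $Y_{j+1}$ lie in $H_j(z_j)\subseteq Y_j$. So for $j\ge i\ge j_1$, all words of $Y_j$ and $W_j$ lie in or descend from $Y_i$. By ($*$), the low words of $\Gamma$ and its words of length at most $j_1$ are those of $\Gamma_0$. By (W1), its high words of length $i>j_1$ are those of $D_i\cup Y_i$. Hence $\Gamma$ has exactly $h_i$ words of length $i$, for every $i$.

It remains to check purity. A low word of $\Gamma_0$ extends to length $r$ by appending $1$'s. A high word of $\Gamma_0$ extends in the same way to a stray or to a word of $Y_{j_1}$. Each stray divides a word of $W^*$. For $j<r$, each word of $Y_j$ divides a word of $W_j$ or has a child in $Y_{j+1}$. So every word of $\Gamma$ divides one of length $r$.
\end{proof}

To apply the criterion, we show that large cogirth keeps the $h$-vector concentrated near its end. The use of a random order and the Harris inequality in the next proof is due to Beke, Cs\'aji, Csikv\'ari and Pituk \cite{BCCP}.

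\begin{lemma}\label{lem:cogirth}
Let $M$ have rank $r\ge1$, $b$ bases and cogirth at least $\kappa\ge2$. Put $a=\lceil r/\kappa\rceil$.
\begin{enumerate}
\item $h_r\ge be^{-2a}$ and $h_r\ge\binom{r+\kappa-2}r$.
\item If $r\le\kappa/2$, then $h_{r-1}\le h_r$.
\item $h_{r-K}\le h_r/2$ for $K=21a^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the elements by independent uniform labels, and fix a basis. Each of its elements is active with probability at most $1/\kappa$. The event that a given element is not active is increasing in the labels of the basis and decreasing in the other labels. By the Harris inequality, no element is active with probability at least $(1-1/\kappa)^r$. Summing over bases,
\begin{equation}\label{eq:mean}
\sum_kk\,h_{r-k}\le br/\kappa,\qquad h_r\ge b(1-1/\kappa)^r.
\end{equation}
This gives the first bound in (1). It also gives (2), since then $h_{r-1}\le b/2\le h_r$. The second bound in (1) follows from \eqref{eq:dc} by induction, because contraction does not lower the cogirth and deletion lowers it by at most one. That bound is trivial when $r=0$ or $\kappa=1$.

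For (3), write $f_k=h_{r-k}$. By \eqref{eq:mean}, $\sum_{k\le2a}f_k\ge b/2$. So $f_l\ge b/(6a)$ for some $l\le2a$. If $f_{7a}>f_l/e$, log-concavity gives $f_k\ge b/(6ea)$ for $2a<k\le7a$. Then $\sum_kkf_k\ge45ab/(12e)>ab$, contradicting \eqref{eq:mean}. Hence $f_{7a}\le f_l/e$. By log-concavity again, $f_k\le be^{-k/(7a)}$ for $k\ge7a$. Thus $f_K\le be^{-3a}\le h_r/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cogirth}]
Let $\kappa$ be the stated lower bound on the cogirth, rounded up. By Corollary~\ref{cor:mono} and Lemma~\ref{lem:cogirth}(2), we may assume $r>\kappa/2$. Take $K$ from Lemma~\ref{lem:cogirth}(3), so that $K\le84n^2/\kappa^2$.

(1) We have $h_r\ge\binom{r+\kappa-2}r\ge2^{\kappa/2}$. So $s=\lfloor\kappa/(8\log_2n)\rfloor$ satisfies $\binom ns^4\le h_r$, and $s$ has order $n^{6/7}$. Then $s^3/n^2$ has order $n^{4/7}$, while $K^2\log n=O(n^{4/7}/\log^3n)$. Theorem~\ref{thm:criterion} applies for large $n$.

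(2) For large $n$, Lemma~\ref{lem:cogirth}(1) gives $h_r\ge2^{\varepsilon n/2}$. So we can take $s=\lfloor\delta n\rfloor$, with $\delta>0$ depending only on $\varepsilon$. Then $s^3/n^2$ has order $n$, while $K^2\log n=O(n/\log^3n)$. Again Theorem~\ref{thm:criterion} applies.
\end{proof}

The cocircuits of the column matroid of a matrix are the minimal supports of the nonzero vectors in its row space. This gives a statement about codes.

\begin{corollary}
For large $n$, Conjecture~\ref{con} holds for the column matroid of a generator matrix of any linear code of length $n$ and minimum distance at least $n^{6/7}\log n$, over any field. For fixed $q$ and $\varepsilon>0$, it holds for a uniformly random $r\times n$ matrix over $\mathbb F_q$ with $r\le(1-\varepsilon)n$, except with probability exponentially small in $n$.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm:cogirth}(1). For the second, the row space contains a nonzero vector of weight at most $m$ with probability at most $\binom nmq^{m+r-n}$. This is exponentially small for $m=\lceil n^{6/7}\log n\rceil$.
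\end{proof}

The criterion can also tolerate small cocircuits, provided that bases are not too rare among independent sets.

\begin{corollary}
For every $\varepsilon>0$ there is $c>0$ with the following property. For large $n$, Conjecture~\ref{con} holds for every matroid on $n$ elements that has $b\ge2^{\varepsilon n}$ bases and at most $2^{c\sqrt{n/\log n}}\,b$ independent sets.
\end{corollary}

\begin{proof}
Remove the coloops. This keeps $b$ and does not increase the number $T_M(2,1)=\lambda b$ of independent sets. Let $v_1,\dots,v_{h_r}$ be the values at $x=1$ of the products in Lemma~\ref{lem:chari}. Since $2^m-1\ge m^{3/2}$, convexity gives
\[
\lambda b\ge\sum_iv_i^{3/2}\ge b^{3/2}h_r^{-1/2}.
\]
So $h_r\ge b/\lambda^2$, and $h_{r-K}\le2^{-K}\lambda b\le2^{-K}\lambda^3h_r$. Apply Theorem~\ref{thm:criterion} with $K=\lceil3\log_2\lambda\rceil+1$ and $s=\lfloor\delta n\rfloor$, choosing first $\delta$ and then $c$ small enough.
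\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ADH} F.~Ardila, G.~Denham and J.~Huh, \emph{Lagrangian geometry of matroids}, J. Amer. Math. Soc. 36 (2023).
\bibitem{BCCP} C.~Beke, G.~K.~Cs\'aji, P.~Csikv\'ari and S.~Pituk, \emph{Permutation Tutte polynomial}, arXiv:2311.01936.
\bibitem{BEST} A.~Berget, C.~Eur, H.~Spink and D.~Tseng, \emph{Tautological classes of matroids}, Invent. Math. 233 (2023), arXiv:2103.08021.
\bibitem{BST} A.~Berget, H.~Spink and D.~Tseng, \emph{Log-concavity of matroid $h$-vectors and mixed Eulerian numbers}, arXiv:2005.01937.
\bibitem{Bjorner} A.~Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, in Matroid Applications, Cambridge University Press, 1992.
\bibitem{BMMNZ} M.~Boij, J.~Migliore, R.~Mir\'o-Roig, U.~Nagel and F.~Zanello, \emph{On the shape of a pure $O$-sequence}, Mem. Amer. Math. Soc. 218 (2012).
\bibitem{Brylawski} T.~Brylawski, \emph{The broken-circuit complex}, Trans. Amer. Math. Soc. 234 (1977).
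\bibitem{Chari} M.~Chari, \emph{Two decompositions in topological combinatorics with applications to matroid complexes}, Trans. Amer. Math. Soc. 349 (1997).
\bibitem{CKV} A.~Constantinescu, T.~Kahle and M.~Varbaro, \emph{Generic and special constructions of pure $O$-sequences}, arXiv:1212.3426.
\bibitem{Dall} A.~Dall, \emph{Internally perfect matroids}, Electron. J. Combin. 24 (2017).
\bibitem{DKK} J.~De~Loera, Y.~Kemper and S.~Klee, \emph{$h$-vectors of small matroid complexes}, Electron. J. Combin. 19 (2012).
\bibitem{ES} P.~Erd\H{o}s and J.~Spencer, \emph{Probabilistic Methods in Combinatorics}, Academic Press, 1974.
\bibitem{HSZ} H.~T.~H\`a, E.~Stokes and F.~Zanello, \emph{Pure $O$-sequences and matroid $h$-vectors}, Ann. Comb. 17 (2013).
\bibitem{HLO} A.~He, P.~Lai and S.~Oh, \emph{The $h$-vector of a positroid is a pure $O$-sequence}, arXiv:2112.05243.
\bibitem{KS} S.~Klee and J.~A.~Samper, \emph{Lexicographic shellability, matroids and pure order ideals}, arXiv:1406.1951.
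\bibitem{LRS} L.~L\'opez de Medrano, F.~Rinc\'on and K.~Shaw, \emph{Chern--Schwartz--MacPherson cycles of matroids}, Proc. Lond. Math. Soc. 120 (2020).
\bibitem{Macaulay} F.~S.~Macaulay, \emph{Some properties of enumeration in the theory of modular systems}, Proc. Lond. Math. Soc. 26 (1927).
\bibitem{Merino} C.~Merino, \emph{The chip firing game and matroid complexes}, Discrete Math. Theor. Comput. Sci. Proc. AA (2001).
\bibitem{MNRV} C.~Merino, S.~Noble, M.~Ram\'irez-Ib\'a\~nez and R.~Villarroel-Flores, \emph{On the structure of the $h$-vector of a paving matroid}, arXiv:1008.2031.
\bibitem{Oh13} S.~Oh, \emph{Generalized permutohedra, $h$-vectors of cotransversal matroids and pure $O$-sequences}, Electron. J. Combin. 20 (2013).
\bibitem{Oh26} S.~Oh, \emph{Relaxed coparking functions and Stanley's conjecture for matroid $h$-vectors}, arXiv:2609.17446.
\bibitem{Schweig} J.~Schweig, \emph{On the $h$-vector of a lattice path matroid}, Electron. J. Combin. 17 (2010).
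\bibitem{Stanley} R.~Stanley, \emph{Cohen--Macaulay complexes}, in Higher Combinatorics, Reidel, 1977.
\end{thebibliography}

\end{document}
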